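# Matching random geometric graphs in every growing dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jiao, Li and Li showed that two dense spherical random geometric graphs with fixed latent correlation $\rho$ can be matched exactly in polynomial time if $d\ge(\log n)^L$. We show that $d\to\infty$ suffices, however slowly, and that this condition is necessary when $\rho<1$. For $d\le n^c$ our algorithm uses no seeds and runs in time $O(n^3)+d^{O(\rho^{-8})}$. It also allows the correlation and the edge density to tend to zero.

## 1. Results

Let $d\ge3$ and let $\mu$ be the uniform measure on the unit sphere $\mathbb S\subset\mathbb R^d$. A *$\rho$-pair* $(u,v)$ has $u\sim\mu$ and $v$ uniform on $\{v\in\mathbb S:\langle u,v\rangle=\rho\}$. Given independent $\rho$-pairs $(u_i,v_i)_{i\le n}$ and a hidden permutation $\pi_*$, we observe
$$A_{ij}=\mathbf 1\{\langle u_i,u_j\rangle\ge\tau\},\qquad B_{\pi_*(i)\pi_*(j)}=\mathbf 1\{\langle v_i,v_j\rangle\ge\tau\}\qquad(i\ne j),$$
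where $\tau$ gives edge density $p$. The parameters $n,d,p,\rho$ are known, and the goal is to recover $\pi_*$.

As in [1], time counts operations on real numbers and an eigendecomposition has cubic cost. Explicit functions of one variable have unit cost.

### Previous results

The best known algorithmic result is the following.

**Theorem A** (Huang, Jiao, Li and Li [1, Theorem 1.2]). *Fix $p_0\in(0,1/2]$ and $\rho\in(0,1]$. There are constants $L,C$, depending on $p_0$ and $\rho$, such that for $p\in[p_0,1-p_0]$ and $d\ge(\log n)^L$, a randomized algorithm recovers $\pi_*$ with probability $1-o(1)$ in time $O(n^C)$.*

For $d\le n/\mathrm{polylog}(n)$, that algorithm enumerates about $n^K$ seed tuples, with $K>\rho^{-8}$. Smaller dimensions, especially $d=o(\log n)$, and densities $p\to0$ are posed as open problems in [1]. The same paper announces a companion result [2]: for sufficiently large polylogarithmic dimension, the information-theoretic threshold is $\rho^2\asymp\max\{\log d/d,\sqrt{\log n/n}\}$.

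Related work treats Gaussian clouds whose full Gram matrices are observed. There, polynomial-time recovery is known for $d\ge\mathrm{polylog}(n)$ when $\rho^4$ exceeds Otter's constant [3], and for $d=o(\log n)$ when $\rho\to1$ sufficiently fast [4, 5].

### New results

Put $\bar p=\min(p,1-p)$ and $\Lambda=d/\bar p$. For a sufficiently large absolute constant $C_0$, consider the range
$$\log\Lambda\le d^{1/4},\qquad \Lambda\le n^{1/C_0}.\tag{R}$$
For $p\in[p_0,1-p_0]$, this contains every $d$ between a constant and $p_0n^{1/C_0}$.

**Theorem 1.** *Assume (R), $\rho\in(0,1-1/d]\cup\{1\}$ and $\rho^2\ge C_0(\log\Lambda)/d$. A randomized algorithm recovers $\pi_*$ with probability at least $1-C/d$, where $C$ is absolute. Its running time is*

* *(a) $O(n^3)+d^{O(\rho^{-8})}$ if $\rho^8\ge C_0(\log d)/d$;*
* *(b) $O(n^3)+n^2d^{O(d^2)}$ in all cases.*

**Theorem 2.** *Let $\pi_*$ be uniform and $0\le\rho<1$.*

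* *(a) For all $n\ge2$ and $p$, every estimator errs with probability at least $c(d,\rho)>0$.*
* *(b) If (R) holds, $d$ is large and $\rho^2\le(\log\Lambda)/(100d)$, every estimator errs with probability at least $2^{-10}$.*

Using Theorem 1 when $\Lambda\le n^{1/C_0}$ and Theorem A otherwise gives the optimal dimension condition.

**Corollary 3.** *Fix $p_0$ and $\rho\in(0,1]$, and let $p\in[p_0,1-p_0]$. Whenever $d\to\infty$, a polynomial-time algorithm recovers $\pi_*$ with probability $1-o(1)$. If $\rho<1$ and $d\not\to\infty$, no estimator does.*

Theorem 1 improves Theorem A in four further ways. In the first two, $p\in[p_0,1-p_0]$.

1. **Time.** For fixed $\rho$ and $d\to\infty$ with $d\le n^{c\rho^8}$, the running time is $O(n^3)$.
2. **Vanishing correlation.** For $C_0\log n\le d=n^{o(1)}$, the time is polynomial down to $\rho=(\log d/\log n)^{1/8}$.
3. **Sparse graphs.** For fixed $\rho$ and $(\log n)^4\le d\le n^c$, the density may be as small as $n^{-c}$.
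4. **Optimal correlation in low dimension.** In the range (R) with $d\to\infty$, the threshold is $\rho^2\asymp(\log\Lambda)/d$. If $d^2\log d=O(\log n)$, it is attained in polynomial time up to a constant factor.

For dense graphs of at least polylogarithmic dimension, the location of this threshold overlaps with the result announced in [2]. We make no improvement when $\Lambda>n^{1/C_0}$, and no constant or exponent is optimized.

The main ingredient is an embedding theorem for a single graph.

**Theorem 4.** *Assume (R). In time $O(n^3)$ one can compute unit vectors $\hat u_i$ from $A$ such that, with probability at least $1-C/d$, some $O\in O(d)$ satisfies*
$$\Big(\frac1n\sum_{i}|\hat u_i-Ou_i|^{16}\Big)^{1/16}\le\frac{\Lambda^{30}}{n}.$$

The spectral guarantees in [1, 6] decay no faster than $n^{-1/2}$. The rate $1/n$, with no logarithmic factor, is what allows $d$ to grow arbitrarily slowly. In low dimension many false pairs are closer than the true pair. However, a true pair has inner product exactly $\rho$, and few false pairs come within $\Lambda^{O(1)}/n$ of that value.

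### The algorithm and its sources

1. *Embed each graph* (§3). We use a smoothed perceptron update, modelled on binary iterative hard thresholding from one-bit compressed sensing [7, 8]. Here the measurement vectors are themselves unknown.
2. *Align the two clouds roughly* (§5). We use a matrix built from their fourth-order harmonic moments. It is a star-shaped variant of the Kikuchi matrices for tensor PCA [9, 10, 11]. Harmonic projection of moment tensors is also used in [1].
3. *Refine the rotation* to accuracy $\Lambda^{100}/n$ (§6).
4. *Solve an assignment problem* (§7). The analysis counts alternating cycles, as for planted matchings [12].

## 2. Conventions and standard facts

The constants $C,c>0$ are absolute. We first choose $C_0$ large. We then assume that $d$ exceeds an absolute constant, since otherwise the bound $1-C/d$ is vacuous. The term $o(1)$ refers to $d\to\infty$.

We write $|\cdot|$ for the Euclidean or Frobenius norm, $\|\cdot\|$ for the operator norm, and $\|\cdot\|_r$ for the $L^r$ norm. For a function on $\mathbb S$, the last is taken with respect to $\mu$ alone. Put $\chi(s)=\mathbf 1\{s\ge\tau\}$.

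**The sphere.** A coordinate of $x\sim\mu$ has density $f(s)=c_d(1-s^2)^{(d-3)/2}$ with $c\sqrt d\le c_d\le\sqrt d$, and $\int_t^1f\le e^{-dt^2/2}$ for $t\ge0$. Under (R), therefore, $d\tau^2\le2\log\Lambda$ and $|\tau|\le\sqrt2\,d^{-3/8}$. Also
$$\mathbb E_x[x\,\chi(\langle u,x\rangle)]=\lambda u,\qquad \lambda=\frac{(1-\tau^2)f(\tau)}{d-1}\ge\frac1{2\Lambda},$$
because $f(\tau)\ge\bar p$. We write $\omega$ for a coordinate of a uniform unit vector in $\mathbb R^{d-1}$.

**Harmonics** (see [13]). Let $\Pi_\ell$ project onto spherical harmonics of degree $\ell$, and let $\mathsf P_\ell$ project onto symmetric trace-free $\ell$-tensors. Then
$$\|\Pi_\ell\langle T,x^{\otimes\ell}\rangle\|_2^2=\frac{\ell!\,|\mathsf P_\ell T|^2}{d(d+2)\cdots(d+2\ell-2)}.\tag{1}$$
The operator $K_sg(u)=\mathbb E[g(x)\mid\langle u,x\rangle=s]$ multiplies harmonics of degree $\ell$ by
$$P_\ell(s)=\mathbb E\big(s+\mathrm i\sqrt{1-s^2}\,\omega\big)^\ell.\tag{2}$$

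**Moments.** For independent centered vectors $X_i$ in a Euclidean space and $r\ge2$,
$$\Big\|\sum X_i\Big\|_r\le C\sqrt r\Big(\sum\|X_i\|_r^2\Big)^{1/2},\tag{3}$$
$$\Big\|\sum X_i\Big\|_r\le C\sqrt r\Big(\sum\|X_i\|_2^2\Big)^{1/2}+Cr\max_i\|X_i\|_\infty.\tag{4}$$
The first follows from symmetrization and the Kahane–Khintchine inequality. The second is Rosenthal's inequality in the form of Pinelis [14].

**Gaussian matrices.** Let $M_s$ be fixed $N\times N$ matrices, and let $G_s$ be independent $d\times d$ matrices with i.i.d. standard Gaussian entries. Then
$$\Big(\mathbb E\Big\|\sum_sM_s\otimes G_s\Big\|^r\Big)^{1/r}\le C\sqrt{d+\log N+r}\,\max\Big\{\Big\|\sum M_sM_s^\top\Big\|,\Big\|\sum M_s^\top M_s\Big\|\Big\}^{1/2}.\tag{5}$$
For complex entries and $r=1$ this is the inequality of Haagerup and Thorbjørnsen [15], in the form given by Pisier [16]. The real case follows by Jensen's inequality, and general $r$ by Gaussian concentration.

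**Lemma 5.** *If $u,u'$ make angle $\vartheta$, then $\mu\{x:\chi(\langle u,x\rangle)\ne\chi(\langle u',x\rangle)\}=\psi(\vartheta)$, where $\psi(0)=0$ and*
$$\psi'(\vartheta)=\frac1\pi\Big(1-\frac{\tau^2}{\cos^2(\vartheta/2)}\Big)_+^{(d-2)/2}.$$

*Proof.* By symmetry we may take $\tau\ge0$. Let $R$ be the length of the projection of $x$ onto the plane of $u,u'$, so that $\mathbb P(R>t)=(1-t^2)^{(d-2)/2}$. Given $R>\tau$, the two caps are arcs of angle $2\arccos(\tau/R)$, offset by $\vartheta$. Hence
$$\psi(\vartheta)=\pi^{-1}\mathbb E[\min\{\vartheta,2\arccos(\tau/R)\};R>\tau].$$
Now differentiate. ∎

## 3. Latent positions at rate $1/n$

### Two analytic lemmas

**Lemma 6.** *For $s\in\mathbb R$ and $a:\mathbb S\to[0,\infty)$, the function $Y(u)=\mu\{x:|\langle u,x\rangle-s|\le a(x)\}$ satisfies $\|Y\|_{16}\le C\sqrt d\,\|a\|_2$.*

*Proof.* Take independent $x_1,\dots,x_{16}\sim\mu$ with Gram matrix $G$. The projection of $u$ onto their span has density at most $(d/2\pi)^8$. Thus
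$$\|Y\|_{16}^{16}\le Cd^8\,\mathbb E\Big[(\det G)^{-1/2}\prod_ia(x_i)\Big]\le Cd^8\|a\|_2^{16}\big(\mathbb E\det G^{-1}\big)^{1/2}.$$
By Gram–Schmidt, $\det G$ is a product of independent $\mathrm{Beta}(\frac{d-i}2,\frac i2)$ variables, $1\le i\le15$. So $\mathbb E\det G^{-1}=\prod_i\frac{d-2}{d-i-2}\le C$. ∎

The next operator describes how errors at reference vertices affect a new vertex. For $e:\mathbb S\to\mathbb R^d$, put
$$\mathcal S_se(u)=d\,\mathbb E\big[(x-su)\langle u,e(x)\rangle\mid\langle u,x\rangle=s\big]=d\,(I-uu^\top)\,K_s[xe^\top](u)\,u.$$

**Lemma 7.** *Suppose that $|x+e(x)|=1$ for all $x$, that $\|e\|_2\le1/d$, and that $|s|\le2d^{-3/8}$. Let $M=d\,\mathbb E[e(x)x^\top]$. Then*
$$\|\mathcal S_se-M^\top u\|_2\le Cd^{-1/8}\|e\|_2.$$

*Proof.* Decompose $e=a+Mx+g$ orthogonally, where $a$ is constant and $g$ is orthogonal to affine functions. Note that $\langle e(x),x\rangle=-|e(x)|^2/2$.

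We have $\mathcal S_sa=0$ and
$$\mathcal S_s(Mx)=\frac{d(1-s^2)}{d-1}\big(M^\top u-\langle u,Mu\rangle u\big).$$
The mean of $\langle u,Mu\rangle$ is $-\|e\|_2^2/2$. By (1), its standard deviation is at most $\sqrt2|M|/d\le\sqrt{2/d}\,\|e\|_2$. So the affine part obeys the claimed bound.

For the remaining part put $W=xg^\top$, so that $\|W\|_2\le\|e\|_2$ and $\Pi_0W=0$. By (2), $P_1(s)=s$, $|P_2(s)|\le Cd^{-3/4}$, and $|P_\ell(s)|\le Cd^{-9/8}$ for all $\ell\ge3$. Therefore
$$\|\mathcal S_sg\|_2\le d|s|\,\|(\Pi_1W)(u)u\|_2+Cd^{1/4}\|\Pi_2W\|_2+Cd^{-1/8}\|e\|_2.\tag{6}$$

*Degree one.* Let $T_{ijl}=\mathbb E[g_ix_jx_l]$. Since $g$ is centered, (1) and duality give $|T|\le\sqrt2\|e\|_2/d$. The $j$th coordinate of $(\Pi_1W)(u)u$ is $d\sum_{i,l}T_{ijl}u_iu_l$. The mean of this vector is
$$\mathbb E[x\langle g,x\rangle]=\mathbb E[x\langle e,x\rangle]-a/d,$$
which has norm at most $\|e\|_2^2/2+\|e\|_2/d$. By (1), its centered part has $L^2$ norm at most $\sqrt2|T|$. Hence $\|(\Pi_1W)(u)u\|_2\le4\|e\|_2/d$.

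*Degree two.* Fix $i$ and put $Y_j=\Pi_2(x_jg_i)$. Since $g_i$ is orthogonal to linear functions, (1) with $\ell=2,3$ gives
$$\sum_j\|Y_j\|_2^2=\Big\langle g_i,\Pi_3\sum_jx_jY_j\Big\rangle\le\|g_i\|_2\Big(\frac3{d+4}\sum_j\|Y_j\|_2^2\Big)^{1/2}.$$
Thus $\|\Pi_2W\|_2\le\sqrt{3/d}\,\|e\|_2$. Substitute both bounds into (6). ∎

### One refinement step

A map $F:\mathbb S\to\mathbb S$ is *trained on* a vertex set $V$ if $F(u)$ is computed from the graph on $V$ and the bits $\chi(\langle u,u_i\rangle)$, $i\in V$. For $j\notin V$, the algorithm can evaluate $F(u_j)$, and $u_j$ is independent of $F$.

Call $F$ *$\varepsilon$-good* if some $O\in O(d)$ satisfies
$$\|F(u)-Ou\|_2\le\varepsilon,\qquad\|F(u)-Ou\|_{16}\le\Lambda^6\varepsilon.$$

Given $\varepsilon$, set $h=\Lambda^{15}\varepsilon$. Let $\sigma$ be the distribution function with density $\sigma'(s)=h^{-1}(1-|s-\tau|/h)_+$. Using $m$ fresh vertices with latent vectors $x_1,\dots,x_m$, define
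$$y(u)=F(u)+\frac2{3\lambda m}\sum_{j=1}^m\big(F(x_j)-\tau F(u)\big)\Big[\chi(\langle u,x_j\rangle)-\sigma(\langle F(u),F(x_j)\rangle)\Big].$$
Let $F^+(u)$ be a nearest unit vector to $y(u)$.

**Lemma 8.** *If $F$ is $\varepsilon$-good and $1/m\le\varepsilon\le\Lambda^{-40}$, then $F^+$ is $\frac34\varepsilon$-good with probability at least $1-C\Lambda^{10}(m\varepsilon)^{-1/2}$.*

*Proof.* Replace $O$ by a minimizer of $\|F(u)-Ou\|_2$. This moves it by at most $2\sqrt d\,\varepsilon$ in Frobenius norm. By equivariance we may assume that the minimizer is $I$. Then $e(u)=F(u)-u$ satisfies
$$\|e\|_2\le\varepsilon,\qquad\|e\|_{16}\le(1+o(1))\Lambda^6\varepsilon.$$
Minimality also makes $M=d\,\mathbb E[e(x)x^\top]$ symmetric.

*Step 1: decomposition.* Write $z=F(u)$ and $\Delta=\chi(\langle u,x\rangle)-\sigma(\langle z,F(x)\rangle)$. For fixed $u$, each summand in $y(u)$ has mean
$$-\lambda e(u)+R(u)+\mathbb E_x[e(x)\Delta]+z\int(s-\tau)(\chi-\sigma)(s)f(s)\,ds,\tag{7}$$
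where
$$R(u)=\mathbb E_x\big[(x-\tau z)\big(\sigma(\langle z,x\rangle)-\sigma(\langle z,F(x)\rangle)\big)\big].$$

If $\Delta\ne0$, then $|\langle u,x\rangle-\tau|\le h+|e(u)|+|e(x)|$. By $f\le\Lambda$ and Lemma 6, the function $\nu(u)=\mu\{x:\Delta\ne0\}$ satisfies $\|\nu\|_{16}\le C\Lambda h$.

The last two terms of (7) have norms at most $\varepsilon\sqrt{\nu(u)}$ and $\Lambda h^2$. After division by $\lambda$, both have $L^{16}$ norm $o(\varepsilon)$.

By (4), for fixed $u$ the deviation $y(u)-\mathbb Ey(u)$ has $L^{16}(\mathbb P)$ norm at most $C\Lambda(\sqrt{\nu(u)/m}+1/m)$. Integrate over $u$ and apply Markov's inequality. This gives $\|y-\mathbb Ey\|_{16}\le\varepsilon/\Lambda$ with the stated probability. On that event,
$$y(u)-u=\tfrac13e(u)+\tfrac23\lambda^{-1}R(u)+q(u),\qquad\|q\|_{16}=o(\varepsilon).\tag{8}$$

*Step 2: the $L^{16}$ norm.* Since $\sigma$ is an average of sharp thresholds,
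$$|R(u)|\le2\int\sigma'(s)\,\mu\{x:|\langle z,x\rangle-s|\le|e(x)|\}\,ds.$$
The part of this set where $|e(x)|\le\Lambda^{-3}|e(u)|$ has measure at most $2\Lambda^{-2}|e(u)|$. On the rest, $|\langle u,x\rangle-s|\le2\Lambda^3|e(x)|$, so Lemma 6 applies. Hence $\|R\|_{16}\le C\Lambda^4\varepsilon$, and (8) gives
$$\|y-u\|_{16}\le(\tfrac13+o(1))\Lambda^6\varepsilon.$$

*Step 3: the $L^2$ norm.* Let
$$R_0(u)=-\mathbb E_x[(x-\tau u)\,\sigma'(\langle u,x\rangle)\langle u,e(x)\rangle].$$
Put $s=\langle u,x\rangle$ and $w=|e(u)|+|e(x)|$. We claim that the integrands of $R$ and $R_0$ differ by at most
$$Cw^2/(h+|s-\tau|)^2.$$

If $w\le h$, both vanish unless $|s-\tau|\le2h$. The claim then follows from the mean value theorem, since $\sigma'$ is bounded by $h^{-1}$ and is $h^{-2}$-Lipschitz.

If $w>h$, the first integrand is at most $2$ and vanishes unless $|s-\tau|\le2w$. The second is at most $2w^2/h^2$ and vanishes unless $|s-\tau|\le h$. This proves the claim.

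The kernel $(h+|\langle u,x\rangle-\tau|)^{-2}$ has integral at most $2\Lambda/h$ in either variable. By Schur's test,
$$\lambda^{-1}\|R-R_0\|_2\le C\Lambda^2\|e\|_4^2/h\le C\varepsilon/\Lambda.$$
Moreover,
$$R_0(u)=-\int\sigma'(s)f(s)\big[d^{-1}\mathcal S_se(u)+(s-\tau)\langle u,K_se(u)\rangle u\big]\,ds,$$
and $f(s)/(\lambda d)=1+o(1)$ on the support of $\sigma'$. Lemma 7 now gives $\|\lambda^{-1}R+Mu\|_2=o(\varepsilon)$.

Since $Mu$ is the orthogonal projection of $e$ onto linear maps, $\|e-2Mu\|_2=\|e\|_2$. So (8) yields
$$\|y-u\|_2\le\tfrac13\|e-2Mu\|_2+o(\varepsilon)\le(\tfrac13+o(1))\varepsilon.$$
Finally, $|F^+(u)-u|\le2|y(u)-u|$ and $\frac23<\frac34$. ∎

### Initialization and proof of Theorem 4

**Lemma 9.** *With $d+\lfloor n/6\rfloor$ vertices one can train a map that is $\Lambda^{-40}$-good with probability $1-O(1/d)$.*

*Proof.* By Lemma 5, $\psi'\ge e^{-4d\tau^2}/\pi\ge\Lambda^{-8}/\pi$ on $[\pi/3,2\pi/3]$.

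Suppose $|\langle u,u'\rangle|\le1/2$. Compute the fraction of $\lfloor n/6\rfloor$ test vertices adjacent to exactly one of $u,u'$. Clip it to $\psi([\pi/3,2\pi/3])$ and apply $\cos\circ\,\psi^{-1}$. By Hoeffding's inequality, this estimates $\langle u,u'\rangle$ to within $\pi\Lambda^8n^{-1/4}$, except with probability $2e^{-c\sqrt n}$.

Let the columns of $X$ be the latent vectors of $d$ further vertices. With probability $1-O(1/d)$, their pairwise inner products lie in $[-1/2,1/2]$, and each is at distance at least $d^{-3}$ from the span of the others. Then $G=X^\top X\succeq d^{-8}I$.

The matrix $O=G^{-1/2}X^\top$ is orthogonal. Define $F(u)$ by substituting the estimates of $G$ and $X^\top u$ into $G^{-1/2}X^\top u$ and normalizing. Then $|F(u)-Ou|\le\Lambda^Cn^{-1/4}$ outside a set of expected measure at most $2de^{-d/8}+2de^{-c\sqrt n}$. Markov's inequality and (R) finish the proof. ∎

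*Proof of Theorem 4.* Put $\varepsilon_t=(3/4)^t\Lambda^{-40}$, and let $t_*$ be the first index with $\varepsilon_{t_*}\le\Lambda^{22}/n$. Start from Lemma 9. For $t=0,\dots,t_*-1$, apply Lemma 8 with
$$m_t=\lfloor n/(20(t_*-t)^2)\rfloor$$
fresh vertices. In total at most $d+n/4$ vertices are used. The failure probabilities in Lemma 8 sum to at most
$$C\Lambda^{-1}\sum_{j\ge1}j(3/4)^{j/2}=O(1/d).$$
The final map is $(\Lambda^{22}/n)$-good.

Split the vertices into three nearly equal parts $V_1,V_2,V_3$. Train maps $F_1$ on $V_1$ and $F_2$ on $V_2$ in this way, with associated rotations $O_1,O_2$. Put $\eta=\Lambda^{28.5}/n$. By Markov's and Chebyshev's inequalities, with probability $1-O(1/d)$,
$$\frac1n\sum_{i\notin V_a}|F_a(u_i)-O_au_i|^{16}\le\eta^{16}\quad(a=1,2),\qquad\frac1n\sum_{i\in V_3}u_iu_i^\top\succeq\frac I{4d}.$$

Let $\hat O\in O(d)$ minimize $\sum_{i\in V_3}|F_1(u_i)-\hat OF_2(u_i)|^2$. Comparison with $O_1O_2^\top$ gives
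$$\frac1n\sum_{i\in V_3}|(O_1-\hat OO_2)u_i|^2\le16\eta^2,$$
so $|O_1-\hat OO_2|\le8\sqrt d\,\eta$.

Output $F_1(u_i)$ for $i\notin V_1$ and $\hat OF_2(u_i)$ for $i\in V_1$. The error is at most $(2+8\sqrt d)\eta\le\Lambda^{30}/n$. The cost is $n^2d^{O(1)}=O(n^3)$. ∎

## 4. From graphs to point clouds

In §§4–7 we assume the hypotheses of Theorem 1. Put $\zeta=\Lambda^{-10000}$. By the choice of $C_0$, each quantity of the form $C\Lambda e^{-c\rho^2d}$ or $C\Lambda^{100}n^{-1/2}$ that occurs below is at most $\zeta$.

Apply Theorem 4 to each graph, and multiply the two outputs by independent Haar orthogonal matrices. The resulting vectors approximate $O_Au_i$ and $O_Bv_i$, where $O_A,O_B$ are independent of the latent vectors. Condition on $O_A,O_B$.

The remaining steps do not depend on vertex labels. They are also equivariant under rotations, apart from a rounding operation of which we use only the accuracy and the number of possible values. So in the analysis we may take $\pi_*=\mathrm{id}$ and $O_A=O_B=I$.

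We thus have unit vectors $\hat u_i,\hat v_i$ and weights
$$w_i\ge1+n|\hat u_i-u_i|,\qquad w_i'\ge1+n|\hat v_i-v_i|$$
with the following properties.

* Each of the arrays $(w_i)$ and $(w_i')$ is a function of just one of the two latent clouds.
* With probability $1-O(1/d)$, both events
$$\mathcal E=\Big\{\tfrac1n\sum w_i^{16}\le(2\Lambda^{30})^{16}\Big\},\qquad\mathcal E'=\Big\{\tfrac1n\sum w_i'^{\,16}\le(2\Lambda^{30})^{16}\Big\}$$
hold.

**The case $\rho=1$.** Replace each $\hat v_i$ by a uniform unit vector having inner product $1/2$ with it. For the analysis, apply to this vector the minimal rotation taking $\hat v_i$ to $v_i$, and call the result the new $v_i$. That rotation is at operator distance $|\hat v_i-v_i|$ from $I$. The new pairs $(u_i,v_i)$ are independent $\frac12$-pairs. The old weights remain valid, and both arrays are functions of $(u_i)$. From now on we may therefore assume $\rho\le1-1/d$.

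The next lemma shows that certain sums over all pairs are governed by the true pairs alone.

**Lemma 10.** *Fix $Q\in O(d)$ and a closed set $J\subset\mathbb R$. Let $g:\mathbb S^2\to\mathbb R^{d\times d}$ satisfy $|g|\le b$, be $L$-Lipschitz in each variable, integrate to zero in each variable, and vanish unless $\langle u,Qv\rangle\in J$. Put*
$$\alpha=\int(1+n\operatorname{dist}(s,J))^{-2}f(s)\,ds.$$
*For $r\ge2$, on $\mathcal E\cap\mathcal E'$ and outside an event of probability $Ce^{-r}$,*
$$\Big|\frac1n\sum_{i,j}g(\hat u_i,\hat v_j)-\mathbb Eg(u_1,v_1)\Big|\le Cr^2b\big(\sqrt\alpha+n^{-1/2}\big)+CL\Lambda^{90}(\alpha+r/n).$$

*Proof.* First use the true vectors. By (3), the diagonal terms deviate from $\mathbb Eg(u_1,v_1)$ by at most $Cb\sqrt{r/n}$ in $L^r$.

For a uniformly random subset $V\subset[n]$ and any array $(a_{ij})$,
$$\sum_{i\ne j}a_{ij}=4\,\mathbb E_V\sum_{i\in V,\ j\notin V}a_{ij}.\tag{9}$$
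Fix $V$ and put $Z(u)=\sum_{j\notin V}g(u,v_j)$. For each fixed $u$, (4) bounds its $L^r(\mathbb P)$ norm by $Cb(\sqrt{rn\alpha}+r)$. Given $(v_j)_{j\notin V}$, the vectors $Z(u_i)$, $i\in V$, are independent and centered. By (3), the normalized off-diagonal sum has $L^r$ norm at most $Cr^{3/2}b(\sqrt\alpha+n^{-1/2})$.

Now let $\delta_{ij}=\operatorname{dist}(\langle u_i,Qv_j\rangle,J)$. The difference $g(\hat u_i,\hat v_j)-g(u_i,v_j)$ vanishes unless $1+n\delta_{ij}\le w_i+w_j'$. Its norm is therefore at most
$$\frac Ln(w_i+w_j')^3(1+n\delta_{ij})^{-2}.$$
Let $N_i$ and $N_j'$ be the row and column sums of the array $(1+n\delta_{ij})^{-2}$. By (4), each has $L^r$ norm at most $C(n\alpha+r)$.

On $\mathcal E\cap\mathcal E'$, Cauchy–Schwarz bounds the total change in the normalized sum by
$$\frac{CL\Lambda^{90}}n\Big(\frac1n\sum_i(N_i^2+N_i'^{\,2})\Big)^{1/2}.$$
By Minkowski's inequality, the last factor has $L^r$ norm at most $C(n\alpha+r)$. Apply Markov's inequality to the three $L^r$ bounds. ∎

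## 5. A rough rotation without seeds

**Proposition 11.** *If $\rho^8\ge C_0(\log d)/d$, one can compute in time $O(nd^4)+d^{O(\rho^{-8})}$ a matrix $Q\in O(d)$ such that $|\operatorname{tr}Q|\ge0.8d$ with probability $1-O(1/d)$.*

*Proof.* Let
$$H(u)=\sqrt{d(d+2)(d+4)(d+6)/24}\ \mathsf P_4(u^{\otimes4}).$$
This tensor is centered, has norm at most $d^2$, and is $4d^2$-Lipschitz in $u$. By (1) and (2), a $\rho$-pair satisfies
$$\mathbb E\,H(u)\otimes H(u)=\mathsf P_4,\qquad\mathbb E\,H(u)\otimes H(v)=\gamma\mathsf P_4,$$
where $\gamma=P_4(\rho)\ge\rho^4-6\rho^2/(d-1)\ge\rho^4/2$.

View a 4-tensor as an operator on $\mathbb R^d\otimes\mathbb R^d$, with two input and two output indices. A tensor product of two such tensors, and by linearity any 8-tensor, is then an operator on $(\mathbb R^d)^{\otimes4}$.

Take $k=\lceil C_1\rho^{-8}\rceil$ for a large absolute constant $C_1$. If $C_0\ge2C_1$, then $k\log d\le d$. Consider the tensor product of $2k+2$ copies of $\mathbb R^d$, labelled $a_0,\dots,a_k,b_0,\dots,b_k$. For an operator $Z$ on four copies, let
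$$\mathcal L(Z)=\frac1k\sum_{j=1}^kZ^{(a_0a_jb_0b_j)},$$
where the superscript names the copies on which $Z$ acts. Note that $\|\mathcal L(Z)\|\le\|Z\|\le|Z|$.

The algorithm forms the symmetric matrix
$$\mathcal K=\mathcal L(T_A\otimes T_B),\qquad T_A=\frac1{\sqrt n}\sum_iH(\hat u_i),\quad T_B=\frac1{\sqrt n}\sum_jH(\hat v_j).$$

*Step 1: reduction.* On $\mathcal E\cap\mathcal E'$, replacing the estimates by the true vectors changes each of $T_A,T_B$ by at most $8d^2\Lambda^{30}n^{-1/2}$. The true tensors have norm at most $d^3$ with probability $1-O(d^{-2})$. Also, $n^{-1}\sum_iH(u_i)\otimes H(v_i)$ has mean squared distance at most $d^8/n$ from $\gamma\mathsf P_4$. So with probability $1-O(1/d)$,
$$\|\mathcal K-\gamma\mathcal L(\mathsf P_4)-\mathcal Z\|\le1,\qquad\mathcal Z=\frac1n\sum_{i\ne j}\mathcal L(H(u_i)\otimes H(v_j)).$$

*Step 2: the signal.* Let $\Omega=d^{-1/2}\sum_ie_i\otimes e_i$, and let $J_{ij}$ be the projection onto $\Omega$ in the copies $(a_i,b_j)$. Let $S_j$ swap $b_0$ and $b_j$.

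The symmetrizer on 4-tensors is the average of the 24 ways to pair the four indices of one tensor with those of the other. It differs from $\mathsf P_4$ by a projection of rank $\binom{d+1}2$, whose Frobenius norm is at most $d$.

The four pairings that match inputs to inputs sum, on the copies $a_0a_jb_0b_j$, to
$$d^2(I+S_j)J_{00}J_{jj}(I+S_j).$$
Each other pairing has at most one input–input pair and at most one output–output pair. Its operator norm is therefore at most $d$.

For $j\ne l$ we have $\|J_{0j}J_{0l}\|=1/d$, so $\|\sum_{j=1}^kJ_{0j}\|\le1+k/d\le2$. Also $J_{00}S_j=S_jJ_{0j}$. For a unit vector $\xi$, the three terms containing a swap therefore contribute at most
$$\frac{3d^2}k\sum_{j=1}^k|J_{0j}\xi|\le3d^2\sqrt{2/k}$$
in absolute value to the averaged quadratic form. Consequently,
$$\|24d^{-2}\mathcal L(\mathsf P_4)-\mathcal J\|\le Ck^{-1/2},\qquad\mathcal J=J_{00}\cdot\frac1k\sum_{j=1}^kJ_{jj}.$$

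*Step 3: the noise.* Put $r=\lceil\log d\rceil$ and let $G$ be a 4-tensor with i.i.d. standard Gaussian entries. For any $V\subset[n]$ and any seminorm $N$, we claim that
$$\Big\|N\Big(n^{-1/2}\sum_{i\in V}H(u_i)\Big)\Big\|_r\le C\|N(G)\|_r.\tag{10}$$
By symmetrization, we may multiply the summands by independent standard Gaussians at the cost of a constant. Given the $u_i$, the sum is then Gaussian with covariance at most $\|\Sigma\|I$, where $\Sigma=n^{-1}\sum_{i\le n}H(u_i)\otimes H(u_i)$. Gaussian moments of a seminorm increase with the covariance. By (3), $\|\Sigma\|$ has $L^r$ norm at most $1+Cd^4\sqrt{r/n}\le2$. This proves (10).

For a fixed tensor $T$, we can write
$$\mathcal L(T\otimes G)=\frac1k\sum_{s,t\le d}M_{st}\otimes G_{st},\qquad M_{st}=\sum_{j=1}^kT^{(a_0a_j)}(e_se_t^\top)^{(b_j)},$$
where the $G_{st}$ are independent standard Gaussian matrices acting on $b_0$.

The operator $\sum_{s,t}(e_se_t^\top)^{(b_j)}(e_te_s^\top)^{(b_l)}$ equals $dI$ if $j=l$, and is a swap otherwise. So both variance operators in (5) have norm at most $(kd+k^2)\|T\|^2\le2kd\|T\|^2$. The matrices $M_{st}$ have size $d^{2k+1}\le e^{3d}$. Thus (5) gives
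$$\big(\mathbb E\|\mathcal L(T\otimes G)\|^r\big)^{1/r}\le Cd\,\|T\|/\sqrt k.$$

Decouple $\mathcal Z$ by (9), and apply (10) first to $(v_j)_{j\notin V}$ and then to $(u_i)_{i\in V}$. Since $G$ is a $d^2\times d^2$ Gaussian matrix, $(\mathbb E\|G\|^r)^{1/r}\le Cd$. By Markov's inequality, $\|\mathcal Z\|\le Cd^2/\sqrt k$ with probability at least $1-1/d$.

*Step 4: rounding.* For large $C_1$, the three steps give
$$\Big\|\frac{24}{\gamma d^2}\mathcal K-\mathcal J\Big\|\le\frac C{\rho^4\sqrt k}\le\eta:=\frac1{100}.$$
We have $\mathcal J\preceq J_{00}$, and the top eigenvalue of $\mathcal J$ is $1$. So a top unit eigenvector $\Psi$ of $\mathcal K$ satisfies $\langle\Psi,J_{00}\Psi\rangle\ge1-2\eta$.

Reshape $\Psi$ as a matrix with rows indexed by the copies $(a_0,b_0)$. Then $\Psi\Psi^\top$ has trace $1$ and $\langle\Omega,\Psi\Psi^\top\Omega\rangle\ge1-2\eta$. Its top eigenvalue is at least $1-2\eta$ and the others sum to at most $2\eta$. Hence its top unit eigenvector $\xi$ satisfies $\langle\xi,\Omega\rangle^2\ge1-4\eta$.

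View $\sqrt d\,\xi$ as a $d\times d$ matrix and output a nearest orthogonal matrix $Q$. For one choice of sign, $|\pm\sqrt d\,\xi-I|^2\le8\eta d$, so $|\pm Q-I|^2\le32\eta d$. Therefore $|\operatorname{tr}Q|\ge(1-16\eta)d$. ∎

## 6. Refining the rotation

We round each iterate to a grid so that Lemma 10 applies through a union bound. Define $[X]_h$ by rounding the entries of $X$ to $(h/d)\mathbb Z$ and then taking a nearest orthogonal matrix. For every $O\in O(d)$,
$$|[X]_h-O|\le2|X-O|+h.$$
Let $\mathcal N$ be the set of matrices $[X]_1$ for which $X$ has entries in $[-1,1]$. It has at most $(2d+1)^{d^2}$ elements.

**Proposition 12.** *Within either time bound of Theorem 1, one can compute $X$ such that $|X-I|\le\Lambda^{-20}$ with probability $1-O(1/d)$.*

*Proof.* Let $\phi$ be the even continuous function that is $0$ on $[0,\rho/16]$, is $1$ on $[\rho/8,1]$, and is linear in between. Put
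$$g_Q(u,v)=\phi(\langle u,Qv\rangle)uv^\top,\qquad\Phi(Q)=\frac1n\sum_{i,j}g_Q(\hat u_i,\hat v_j).$$
The kernel is odd in each variable. Lemma 10 applies with $b=1$, $L\le d$, $J=\{|s|\ge\rho/16\}$ and
$$\alpha\le2e^{-c\rho^2d}+(32/(n\rho))^2\le\zeta.$$
Take $r=d^3$ and a union bound. With probability $1-O(1/d)$,
$$|\Phi(Q)-\mathbb Eg_Q(u_1,v_1)|\le\Lambda^{-30}\quad\text{for all }Q\in\mathcal N.\tag{11}$$

We next find $Q\in\mathcal N$ with $|\operatorname{tr}Q|\ge d/2$. In case (a) of Theorem 1, apply $[\cdot]_1$ to the output of Proposition 11.

In case (b), maximize $\langle\Phi(Q),Q\rangle$ over $\mathcal N$. Since $\mathbb E[u_1v_1^\top]=\rho I/d$ and $|t\phi(t)-t|\le\rho/8$, (11) shows that this objective is within $(1/8+o(1))\rho$ of $\rho\operatorname{tr}Q/d$. Some member of $\mathcal N$ has trace at least $d-\sqrt d$. So the maximizer has trace at least $d/2$.

For any fixed $Q$ with $|\operatorname{tr}Q|\ge d/2$, the mean of $\langle u_1,Qv_1\rangle$ has modulus at least $\rho/2$. This variable is a 2-Lipschitz function of the Haar rotation carrying a fixed pair to $(u_1,v_1)$. Such a function deviates from its mean by $t$ with probability at most $2e^{-cdt^2}$ [17, Chapter 5]. Hence
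$$|\mathbb Eg_Q(u_1,v_1)-\rho I/d|\le2e^{-c\rho^2d}\le\zeta.$$
By (11), $X=(d/\rho)\Phi(Q)$ has the required accuracy. ∎

**Proposition 13.** *In additional time $O(n^3)$, one can compute $X$ such that $|X-I|\le\Lambda^{100}/n$ with probability $1-O(1/d)$.*

*Proof.* Let $h$ run downward through the values $2^{-t}\Lambda^{-20}$, $t\ge0$, that are at least $\Lambda^{100}/n$. Given $X$ with $|X-I|\le h$, we construct $X^+$ with $|X^+-I|\le h/2$.

Write $u\wedge v=uv^\top-vu^\top$ and $\beta=\frac{2(1-\rho^2)}{d(d-1)}\ge d^{-3}$. Let $\phi_h$ be the 1-Lipschitz function that equals $s$ for $|s|\le3h$ and vanishes for $|s|\ge6h$. Set $Q=[X]_h$ and
$$g(u,v)=\phi_h(\langle u,Qv\rangle-\rho)\,u\wedge Qv,\qquad X^+=\Big(I-\frac1{\beta n}\sum_{i,j}g(\hat u_i,\hat v_j)\Big)Q.$$

*The mean.* We have $|Q-I|\le3h$. By orthogonality, $Q=I+\Xi+O(h^2)$ with $\Xi=(Q-Q^\top)/2$. On a true pair the argument of $\phi_h$ lies in $[-3h,3h]$, so
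$$g(u,v)=\tfrac12\langle u\wedge v,\Xi\rangle\,u\wedge v+O(h^2).$$
By invariance under signed coordinate permutations, $u\wedge v$ is isotropic in the space of antisymmetric matrices. Its squared norm is $2(1-\rho^2)$. Thus $\mathbb Eg(u_1,v_1)=\beta\Xi+O(h^2)$.

*The deviation.* The kernel integrates to zero in each variable, because $\int\phi_h(\langle u,x\rangle-\rho)\,x\,d\mu(x)$ is parallel to $u$. Apply Lemma 10 with $b=6h$, $L=3$ and $J=[\rho-6h,\rho+6h]$. Splitting the integral at $s=\rho/2$ gives
$$\alpha\le(12h+2/n)f(\rho/2)+(4/(n\rho))^2\le\zeta h.$$

Take $r=d^3+\log\min\{1/h,nh\}$. As $X$ ranges over $|X-I|\le h$, the matrix $Q$ takes at most $(2d+2)^{d^2}$ values. The total failure probability over all scales and all these values is at most
$$C(2d+2)^{d^2}e^{-d^3}\sum_h\Big(h+\frac1{nh}\Big)=O(1/d).$$

Since $(I-\Xi)Q=I+O(h^2)$, outside the failure event we obtain
$$\frac{|X^+-I|}h\le C\Lambda^3\Big(h+\Lambda^6\sqrt h\log^2\frac1h+\Lambda^{90}\zeta+\Lambda^{93}\frac{\log(nh)}{nh}\Big).$$
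This is $o(1)$ uniformly for $\Lambda^{100}/n\le h\le\Lambda^{-20}$. There are $O(\log n)$ steps, each of cost $O(n^2d^2)$. ∎

## 7. Exact matching: proof of Theorem 1

Take $X$ from Proposition 13. Put
$$\ell(t)=1+n|t|,\qquad s_{ij}=\langle u_i,v_j\rangle-\rho,\qquad\hat s_{ij}=\langle\hat u_i,X\hat v_j\rangle-\rho.$$
The algorithm outputs a minimum-cost assignment for the costs $\log\ell(\hat s_{ij})$. This takes time $O(n^3)$.

The function $\ell$ satisfies $\ell(t+t')\le\ell(t)\ell(t')$. On the event of Proposition 13,
$$\ell(\hat s_{ij}-s_{ij})\le\Lambda^{101}w_iw_j'.$$

Suppose that the identity is not the unique minimizer. Then there are $l\ge2$ distinct indices $i_1,\dots,i_l$, with $i_{l+1}=i_1$, such that
$$\prod_t\ell(\hat s_{i_ti_{t+1}})\le\prod_t\ell(\hat s_{i_ti_t}).$$
Write $W=\prod_tw_{i_t}$ and $W'=\prod_tw_{i_t}'$. Since $s_{ii}=0$, we get $\prod_t\ell(s_{i_ti_{t+1}})\le(\Lambda^{101l}WW')^2$. Hence
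$$1\le\Lambda^{404l}\,(W^8+W'^{\,8})\prod_t\ell(s_{i_ti_{t+1}})^{-2}.\tag{12}$$
We bound the expected sum of the right side over all such tuples.

For a $\rho$-pair $(u',v')$, define
$$\Gamma(u,u')=\mathbb E\big[\ell(\langle u,v'\rangle-\rho)^{-2}\mid u'\big].$$
This depends only on $z=\langle u,u'\rangle$. Since $\int_{\mathbb R}\ell^{-2}=2/n$,
$$\|n\Gamma\|_1\le2f(\rho/2)+4/(n\rho^2)\le\zeta.$$

Given $u'$, the variable $\langle u,v'\rangle$ has the law of $\rho z+\sqrt{(1-\rho^2)(1-z^2)}\,\omega$. Its density is at most $d/\sqrt{1-z^2}$. Thus $n\Gamma\le2d/\sqrt{1-z^2}$ and $\|n\Gamma\|_7\le Cd$. By interpolation,
$$\|n\Gamma\|_4\le\|n\Gamma\|_1^{1/8}\|n\Gamma\|_7^{7/8}\le Cd\,\zeta^{1/8}.\tag{13}$$

The event $\mathcal E$ and the weight $W$ depend only on $(u_i)$. Given that cloud, the $v_i$ are independent. So the product in (12) has conditional mean $\prod_t\Gamma(u_{i_t},u_{i_{t+1}})$.

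Let $\mathsf M$ be the symmetric integral operator with kernel $\Gamma(u,u')^2$. For $l\ge2$,
$$\mathbb E\prod_t\Gamma(u_{i_t},u_{i_{t+1}})^2=\operatorname{tr}\mathsf M^l\le\|\mathsf M\|_{\rm HS}^l=\|\Gamma\|_4^{2l}.$$
On $\mathcal E$, the sum of $W^{16}$ over all $l$-tuples is at most $(\sum_iw_i^{16})^l\le n^l(2\Lambda^{30})^{16l}$. Cauchy–Schwarz, applied jointly to the sum and the expectation, gives
$$\mathbb E\Big[\mathbf 1_{\mathcal E}\sum_{i_1,\dots,i_l\text{ distinct}}W^8\prod_t\ell(s_{i_ti_{t+1}})^{-2}\Big]\le\big(2^8\Lambda^{240}\|n\Gamma\|_4\big)^l.$$
The same bound holds for $W'$ and $\mathcal E'$, by conditioning on the cloud that determines them.

By (13), the probability that $\mathcal E\cap\mathcal E'$ holds and some tuple satisfies (12) is at most
$$2\sum_{l\ge2}\big(C\Lambda^{645}\zeta^{1/8}\big)^l=O(1/d).$$
Together with Theorem 4 and Propositions 12 and 13, this proves Theorem 1. ∎

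## 8. Impossibility: proof of Theorem 2

Suppose $\psi'\le\kappa/\pi$, and put $\delta=1/(4n\kappa)$. For $i\ne j$, let $\vartheta_{ij}$ be the angle between $v_i$ and $v_j$, and let $\nu_{ij}=(v_i-v_j)/|v_i-v_j|$.

Condition on the cloud $(v_i)$. Then $\langle u_i,\nu_{ij}\rangle$ and $-\langle u_j,\nu_{ij}\rangle$ are independent, each with the law of
$$\rho\sin(\vartheta_{ij}/2)+\sqrt{1-\rho^2}\cos(\vartheta_{ij}/2)\,\omega.\tag{14}$$
Assume for now that there are $\vartheta_0>0$ and $b\in(0,1]$ with the following property:

$(*)$ whenever $\vartheta_{ij}\le\vartheta_0$, the variable (14) lies in $[-\delta,\delta]$ with probability at least $b/n$.

Shrink this interval, as a function of $\vartheta_{ij}$, to a symmetric interval of probability exactly $b/n$. Let $\mathcal B_{ij}$ be the event that $\vartheta_{ij}\le\vartheta_0$ and both inner products lie in the shrunken interval. With $a=\mathbb P(\vartheta_{12}\le\vartheta_0)$, we have
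$$\mathbb P(\mathcal B_{ij})=ab^2/n^2,\qquad\mathbb P(\mathcal B_{ij}\cap\mathcal B_{il})\le ab^3/n^3\quad(j\ne l).$$
Events with disjoint index pairs are independent.

Let $S$ be the reflection in $\nu_{ij}^\perp$, which swaps $v_i$ and $v_j$. Consider the map
$$(u_i,v_i,u_j,v_j,\pi_*)\longmapsto(Su_i,Sv_i,Su_j,Sv_j,\pi_*\circ(i\,j)).$$
It is a measure-preserving involution. It preserves $\mathcal B_{ij}$, the graph $B$, and the entry $A_{ij}$.

On $\mathcal B_{ij}$, it moves each of $u_i,u_j$ by an angle at most $\pi\delta$. By Lemma 5 and a union bound over the other vertices, it changes $A$ with conditional probability at most $2n\kappa\delta=1/2$.

Let $\mathcal A_{ij}\subset\mathcal B_{ij}$ be the event that $A$ is also unchanged. This event is invariant under the involution. On it, the involution preserves the observations and changes $\pi_*$. So the failure event $\mathcal F$ of any estimator satisfies $\mathbb P(\mathcal F\cap\mathcal A_{ij})\ge\mathbb P(\mathcal A_{ij})/2$.

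For $N=\sum_{i<j}\mathbf 1_{\mathcal A_{ij}}$, the bounds above give
$$\mathbb EN\ge ab^2/8,\qquad\mathbb EN^2\le ab^2/2+(ab^2/2)^2+ab^3\le2ab^2.$$
By Cauchy–Schwarz,
$$\mathbb P(\mathcal F)\ge\frac{(\mathbb E[N\mathbf 1_{\mathcal F}])^2}{\mathbb EN^2}\ge\frac{ab^2}{512}.$$

It remains to verify $(*)$. The variable (14) lies in $[-\delta,\delta]$ whenever $\omega\in[\omega_0,\omega_0+\delta]$, where $\omega_0=-\rho\tan(\vartheta_{ij}/2)/\sqrt{1-\rho^2}$.

*Part (a).* Take $\kappa=1$ and $\tan(\vartheta_0/2)=\sqrt{1-\rho^2}/2$. The interval lies in $[-1/2,1/4]$, where the density of $\omega$ is bounded below in terms of $d$, for every $d\ge3$. So $a$ and $b$ may be taken positive and dependent only on $d$ and $\rho$.

*Part (b).* We have $\bar p\ge d^{-1/2}f(|\tau|+d^{-1/2})\ge ce^{-2d\tau^2}$. By Lemma 5,
$$\pi\psi'\le e^{-(d-2)\tau^2/2}\le C\bar p^{1/5}=:\kappa.$$
Take $\vartheta_0=\pi/2$, so that $a=1/2$. Then $-2\rho\le\omega_0\le0$, and $\delta\le d^{-1/2}$ by (R).

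On the interval, the density of $\omega$ is at least $c\sqrt d\,e^{-4d\rho^2}\ge c\sqrt d\,\Lambda^{-1/25}$. The interval therefore has probability at least $c\Lambda^{1/5-1/25}/n\ge1/n$. So $(*)$ holds with $b=1$, and $\mathbb P(\mathcal F)\ge2^{-10}$. ∎

## References

1. D. Huang, A. Jiao, S. Li, Z. Li. *Graph matching in random geometric graphs I: Efficient algorithms.* arXiv:2610.16675.
2. D. Huang, A. Jiao, S. Li, Z. Li. *Graph matching in random geometric graphs II: Information-theoretic limits.* Manuscript; cited here as announced in [1].
3. X. Niu, T. Schramm, J. Xu. *High-dimensional Procrustes matching via tree counts.* arXiv:2607.08538.
4. H. Wang, Y. Wu, J. Xu, I. Yolou. *Random graph matching in geometric models: the case of complete graphs.* COLT 2022.
5. S. Gong, Z. Li. *The Umeyama algorithm for matching correlated Gaussian geometric models in the low-dimensional regime.* arXiv:2402.15095.
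6. M. Fernandez V, Y. Zhu. *Spectral concentration and recovery in sparse high-dimensional random geometric graphs.* arXiv:2607.14304.
7. M. Friedlander, H. Jeong, Y. Plan, Ö. Yılmaz. *NBIHT: An efficient algorithm for 1-bit compressed sensing with optimal error decay rate.* arXiv:2012.12886.
8. N. Matsumoto, A. Mazumdar. *Binary iterative hard thresholding converges with optimal number of measurements for 1-bit compressed sensing.* arXiv:2207.03427.
9. A. Wein, A. El Alaoui, C. Moore. *The Kikuchi hierarchy and tensor PCA.* arXiv:1904.03858.
10. M. Hastings. *Classical and quantum algorithms for tensor principal component analysis.* Quantum 4 (2020).
11. P. Kothari, J. Xu. *Smooth trade-off for tensor PCA via sharp bounds for Kikuchi matrices.* SODA 2026.
12. M. Moharrami, C. Moore, J. Xu. *The planted matching problem: phase transitions and exact results.* Ann. Appl. Probab. 31 (2021).
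13. F. Dai, Y. Xu. *Spherical harmonics.* arXiv:1304.2585.
14. I. Pinelis. *Optimum bounds for the distributions of martingales in Banach spaces.* Ann. Probab. 22 (1994).
15. U. Haagerup, S. Thorbjørnsen. *Random matrices and K-theory for exact C\*-algebras.* Doc. Math. 4 (1999).
16. G. Pisier. *Random matrices and subexponential operator spaces.* arXiv:1212.2053.
17. E. Meckes. *The Random Matrix Theory of the Classical Compact Groups.* Cambridge University Press, 2019.
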